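\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\usepackage{enumitem}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}
\setlist{itemsep=2pt,topsep=4pt}

\begin{document}
\title{A short proof of linear circumference in vertex-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ma and Zhao recently showed that a connected vertex-transitive graph of order $n\ge3$ has circumference $\Omega(n)$, and circumference at least $(1-d^{-1/100})n$ when its degree $d$ is large. We give a short proof of both statements. It needs no structure theorem for vertex-transitive graphs, no theory of path packings and no matroids. For the linear bound, the only theorems we quote are the integral flow theorem and Birkhoff's theorem on doubly stochastic matrices.
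\end{abstract}

\section{Introduction}\label{sec:intro}
Call a graph \emph{vertex-transitive} if any vertex can be sent to any other by an automorphism. A question raised by Lov\'asz~\cite{Lovasz} in 1969, and still open, is whether all connected graphs of this kind have a Hamilton path. Thomassen conjectured that all but finitely many of them even have a Hamilton cycle (see~\cite{GLSTY}).

Much of the work on these problems asks how long a cycle can be guaranteed in such a graph of order $n$. The bound $\Omega(\sqrt n)$ of Babai~\cite{Babai} dates from 1979. Its exponent was raised to $3/5$ by DeVos~\cite{DeVos}, to $13/21$ by Groenland, Longbrake, Steiner, Turcotte and Yepremyan~\cite{GLSTY}, to $9/14$ by Norin, Steiner, Thomass\'e and Wollan~\cite{NSTW}, and to $2/3-o(1)$ by Buci\'c, Christoph, Pokrovskiy and Steiner~\cite{BCPS}. The exponent $1-o(1)$ was reached by the last group of authors~\cite{BCPS2} and by Li and Methuku~\cite{LM}.

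More can be said when the degree is large. Hamilton cycles exist when it is linear in $n$, by Christofides, Hladk\'y and M\'ath\'e~\cite{CHM}, and in Cayley graphs when it is at least $n^{1-c}$, by Bedert, Dragani\'c, M\"uyesser and Pavez-Sign\'e~\cite{BDMP}. Christoph, Hunter and Sudakov~\cite{CHS} found cycles of length $(1-o(1))n$ for polylogarithmic degree.

The strongest general result is the following theorem of Ma and Zhao~\cite{MZ}. Our purpose is to give a simpler proof of it.

\begin{theorem}[Ma--Zhao]\label{thm:main}
For some absolute constants $c>0$ and $d_0$, the following holds. If $G$ is a finite connected vertex-transitive graph of order $n\ge3$ and degree $d$, then $G$ has a cycle of length at least $cn$. If $d\ge d_0$, then $G$ has a cycle of length at least $(1-d^{-1/100})n$.
\end{theorem}

The proof in~\cite{MZ} has two branches. When balls grow quickly, it merges disjoint cycles in rounds, using Mader's path packing theorem, the associated matroid, Rado's theorem and a long rerouting argument with several cases. When balls grow slowly, it applies a structure theorem of DeVos and Mohar~\cite{DM}, finds long cycles in Cayley graphs of cyclic and dihedral groups, and lifts them. We keep the two branches. In the first, we use one flow and one rerouting of an extremal family of cycles. In the second, we construct a suitable $2$-factor directly from a circulation.

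\subsection{A criterion for linear circumference}
The first branch does not involve symmetry. It applies whenever one can choose a walk at random so that it is likely to meet any given large set, but rarely visits any given vertex.

\begin{theorem}\label{thm:general}
For each $K\ge1$ there are $c>0$, $n_0$ and $d_0$ for which the following holds. Let $G$ be a graph of order $n\ge n_0$. Assume that for every integer $2\le\lambda\le n$ there is a probability distribution on the walks $W$ of $G$ such that
\begin{enumerate}[label=\textup{(W\arabic*)},leftmargin=3.5em]
\item\label{W1} each set of at least $\lambda$ vertices is met by $W$ with probability at least $3/4$;
\item\label{W2} each vertex is visited by $W$ at most $K\lambda^{-1/40}$ times in expectation.
\end{enumerate}
Then $G$ has a cycle of length at least $cn$. If in addition $G$ is $d$-regular and $d\ge d_0$, then $G$ has a cycle of length at least $(1-d^{-1/100})n$.
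\end{theorem}

This takes the place of the criterion in~\cite[Theorem~1.2]{MZ}, which concerns the components left by deleting a vertex set.

\paragraph{Notation.}
Graphs are finite and simple, and \emph{disjoint} means vertex-disjoint. We write $c(G)$ for the length of a longest cycle (zero in a forest), $|C|$ for the length of a cycle $C$, and $d_G$ for distance. The set of vertices within distance $r$ of $v$ is the ball $B(v,r)$. In a vertex-transitive graph its size does not depend on $v$ and is denoted by $\beta_r$. Note that $\beta_{r+r'}\le\beta_r\beta_{r'}$.

\subsection{Proof outline}
To prove Theorem~\ref{thm:general}, we charge a price $\lambda$ for each cycle and take a family of disjoint cycles maximizing total length minus total price. If the family has several cycles, the walk $W$ gives a large fractional flow between them, and hence many disjoint connecting paths (Lemma~\ref{lem:paths}). Unless the average cycle is much longer than $\lambda$, these paths allow us to improve the family (Lemma~\ref{lem:key}). So an optimal family with several cycles has few of them, and raising the price by one costs very little. We raise it until at most one cycle remains.

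For Theorem~\ref{thm:main}, we compare $\beta_{3r+1}$ with $4\beta_r$. If balls keep quadrupling up to size about $n^{1/8}$, a tour through a random set of vertices satisfies \ref{W1} and \ref{W2}. Otherwise $G$ lies close to a single long cycle. Up to scaling, there is then just one nonzero circulation orthogonal to all short cycles. Automorphisms preserve it up to sign, so its positive part is a multiple of a doubly stochastic matrix. This gives a $2$-factor whose cycles all pass near every vertex (Lemma~\ref{lem:factor}), and such cycles are easily merged.

Several ingredients come from earlier work. Rerouting cycles through a few hosts after a parity correction is an idea of Segal and Verstra\"ete~\cite{SV}, and choosing the hosts as random subpaths is from~\cite{MZ}. We also take from~\cite{MZ} the initial families of Section~\ref{sec:initial}, the random image of a tree on a net in Lemma~\ref{lem:walk}, and the pigeonhole argument in the proof of Theorem~\ref{thm:slow}. Traversals of a spanning tree are also used in~\cite{LM}. That slow growth excludes a tripod, and so keeps all vertices near a geodesic cycle, is an argument of Benjamini, Finucane and Tessera~\cite[Section~4]{BFT}. The priced extremal family, the flow obtained from a walk, and the circulation argument are, to our knowledge, new in this setting. All of these steps are proved below. For the second assertion of Theorem~\ref{thm:main} we quote, as~\cite{MZ} does, a bound on cycle-factors of regular graphs (Theorem~\ref{thm:few}).

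\paragraph{Organization.}
Section~\ref{sec:general} contains the proof of Theorem~\ref{thm:general}, and Section~\ref{sec:vt} that of Theorem~\ref{thm:main}. Section~\ref{sec:remarks} has two closing remarks.

\section{Proof of Theorem~\ref{thm:general}}\label{sec:general}
In this section $K$ is fixed and $G$ is a graph of order $n$ having the walks described in Theorem~\ref{thm:general}. For an integer $\lambda\ge2$, put
\[
 b(\lambda)=\left\lfloor\frac{\lambda^{1/40}}{4K}\right\rfloor
 \qquad\text{and}\qquad
 g(\lambda)=\max_{\mathcal F}\sum_{C\in\mathcal F}\bigl(|C|-\lambda\bigr),
\]
where $\mathcal F$ ranges over all families of disjoint cycles in $G$, including the empty one. We call the sum the \emph{value} of $\mathcal F$, and call $\mathcal F$ \emph{$\lambda$-optimal} if its value is $g(\lambda)$.

\subsection{Disjoint paths between large sets}
We use the integral flow theorem~\cite{FF}: a network with integer capacities on its arcs and vertices has a maximum flow that is integral.

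\begin{lemma}\label{lem:paths}
Let $N,\lambda\ge2$, let $b=b(\lambda)$, and let $T_1,\dots,T_N$ be disjoint sets of at least $\lambda$ vertices each. We can declare some of these sets \emph{sources} and the others \emph{sinks}, and find at least $bN/8$ disjoint paths, so that every path goes from a source to a sink, no path has an internal vertex in $T=\bigcup_iT_i$, and at most $b$ paths start in any one source.
\end{lemma}

\begin{proof}
Take the walk $W$ for the parameter $\lambda$, and cut it into pieces at its visits to $T$. Fix $i$. By~\ref{W1}, with probability at least $1/2$ the walk meets both $T_i$ and another of the sets. In that event some piece has one end in $T_i$ and the other in a different set. Within such a piece, choose a path $P_i$ between its ends, directed away from $T_i$. Otherwise leave $P_i$ undefined. Each term of $W$ lies in at most two pieces, and each piece is chosen for at most two indices. Hence~\ref{W2} gives
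\begin{equation}\label{eq:load}
 b\sum_{i=1}^N\Pr(v\in P_i)\le4bK\lambda^{-1/40}\le1
 \qquad\text{for every vertex }v.
\end{equation}
Make each $T_i$ a source or a sink by an independent fair coin. The expected number of $i$ for which $P_i$ goes from a source to a sink is at least $N/8$. Fix an outcome of the coins for which this expectation, now taken over $W$ alone, is still at least $N/8$.

Form a network by directing each edge of $G$ both ways, and deleting all arcs whose head is in a source or whose tail is in a sink. Every vertex has capacity one. Each source can supply at most $b$ units in total, and the vertices of the sinks absorb flow. For each source $T_i$ and each path $P$ from $T_i$ to a sink, send $b\Pr(P_i=P)$ units along $P$. By~\eqref{eq:load} this flow is feasible, and its value is at least $bN/8$. An integral maximum flow yields the required paths.
\end{proof}

\subsection{Initial families}\label{sec:initial}
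We need two lower bounds on $g$. The first follows the depth-first search argument of~\cite[Lemma~2.1]{MZ}.

\begin{lemma}\label{lem:initial}
For every $\lambda\ge2$ there is $t=t(\lambda,K)$ such that $g(\lambda)\ge\lambda n/t$ whenever $n\ge16t$.
\end{lemma}

\begin{proof}
Choose an integer $t\ge8\lambda$ with $b(t)\ge256\lambda$. Let $U$ be the vertex set of a maximal family of disjoint cycles of length at least $2\lambda$. Then $g(\lambda)\ge|U|/2$, and all cycles of $G-U$ are shorter than $2\lambda$.

Start with $S=U$. While $G-S$ has a component with more than $t$ vertices, take a depth-first search tree of that component, and a deepest vertex $z$ whose subtree has more than $t$ vertices. Every edge of the component joins a vertex to an ancestor at most $2\lambda-2$ levels higher. Add to $S$ the vertex $z$ and all its ancestors at most $2\lambda-2$ levels higher. The subtrees of the children of $z$ become components with at most $t$ vertices, so no later step touches the subtree of $z$. There are therefore at most $n/t$ steps, and finally $|S\setminus U|\le2\lambda n/t$.

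We claim that $|S|\ge4\lambda n/t$. This is clear if $|S|\ge n/2$. Otherwise, grouping the components of $G-S$ greedily gives $N\ge n/(8t)\ge2$ disjoint unions of components, each with between $t$ and $2t$ vertices. Lemma~\ref{lem:paths} provides at least $b(t)N/8\ge4\lambda n/t$ disjoint paths between different unions, and each of them meets $S$. This proves the claim, and so $|U|\ge2\lambda n/t$.
\end{proof}

The second bound comes from the following result, which is used only for the assertion about large degree.

\begin{theorem}[Christoph, Dragani\'c, Gir\~ao, Hurley, Michel and M\"uyesser {\cite[Theorem~1.1]{CDGHMM}}]\label{thm:few}
For $d\ge2$, every $d$-regular graph of order $n$ has a permutation of its vertices that maps each vertex to a neighbor and has $O(n\log d/d)$ cycles.
\end{theorem}

The cycles of this permutation of length at least three are disjoint cycles of the graph. Discarding those of length two does not decrease $\sum_C(|C|-\lambda)$. Thus, if $G$ is $d$-regular, then
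\begin{equation}\label{eq:regular}
 g(\lambda)\ge n-O(\lambda n\log d/d).
\end{equation}

\subsection{Optimal families have few cycles}
Here and in Section~\ref{sec:slow} we use the simplest way of merging two cycles.
\begin{enumerate}[label=\textup{(M)},leftmargin=3.5em]
\item\label{M} Let $I$ and $J$ be subpaths of disjoint cycles $C$ and $D$. Suppose that two disjoint paths join $I$ to $J$ and have no internal vertex on $C\cup D$. Deleting the parts of $I$ and $J$ between their ends, and adding the two paths, gives one cycle of length at least $|C|+|D|-|V(I)|-|V(J)|$.
\end{enumerate}

\begin{lemma}\label{lem:key}
There is $\lambda_0=\lambda_0(K)$ such that, for every integer $\lambda\ge\lambda_0$, a $\lambda$-optimal family of $N\ge2$ cycles satisfies $N\le\lambda^{-1-1/85}g(\lambda)$.
\end{lemma}

\begin{proof}
Put $s=\lambda^{1/85}$ and $b=b(\lambda)$. Since $2/85<1/40$, we have $\sqrt b/s\to\infty$ as $\lambda\to\infty$, and we assume throughout that $\lambda$ is large. Suppose that $\mathcal F$ is a $\lambda$-optimal family of $N\ge2$ cycles and that $g(\lambda)<s\lambda N$. We shall construct a family of larger value.

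By optimality, each cycle of $\mathcal F$ has length at least $\lambda$. The lengths sum to $g(\lambda)+\lambda N\le2s\lambda N$. Split the vertices of each $C\in\mathcal F$ among at most $6|C|/\lambda$ disjoint subpaths, called \emph{segments}, with at most $\lambda/4$ vertices each. In all there are at most $12sN$ segments.

Apply Lemma~\ref{lem:paths} to the cycles of $\mathcal F$. Of the at least $bN/8$ paths, at most $b$ start on any one source, so at least $N/16$ sources start at least $b/16$ paths each. At most $N/32$ cycles have more than $384s$ segments. Hence at least $N/32$ sources $D$ have a segment $I_D$ in which $\Omega(b/s)$ paths start. The paths starting in $I_D$ end in pairwise different segments, since otherwise~\ref{M} would save the price $\lambda$ while losing at most $\lambda/2$ in length.

\step{Choosing hubs.}
Make each segment of each sink a \emph{hub}, independently with probability $1/\sqrt b$. Let $h$ be the number of hubs, and let $k$ be the number of the above sources $D$ for which at least two paths from $I_D$ end in hubs. For each $D$, the number of such paths is binomial with mean $\Omega(\sqrt b/s)$, so it is at least two with probability at least $1/2$. Therefore $\mathbb Ek\ge N/64$, whereas $\mathbb Eh\le12sN/\sqrt b<N/384$. Fix an outcome with $k>6h$.

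For each of these $k$ sources $D$, take two paths from $I_D$ to hubs, and join them by the arc of $D$ that contains all vertices outside $I_D$. This gives a path $L_D$ between two different hubs which misses at most $\lambda/4$ vertices of $D$. The paths $L_D$ are disjoint, and we view them as the edges of a loopless multigraph on the hubs. Removing cycles from this multigraph one at a time leaves a forest, which has at most $h$ edges. The removed edges form a set $\mathcal L$ of
\[
 \ell\ge k-h>5h
\]
paths $L_D$ having an even number of ends in every hub.

\step{Rerouting.}
In $\mathcal F$, replace $D$ by $L_D$ for every $L_D\in\mathcal L$. In each hub, let $v_1,\dots,v_{2q}$ be the ends of paths of $\mathcal L$ in their order along the hub, and delete the edges and internal vertices of the subpath from $v_{2i-1}$ to $v_{2i}$ for each $i\le q$. Every $v_j$ gains one edge and loses one. The result is therefore $2$-regular, so it is a family $\mathcal F'$ of disjoint cycles. It misses at most $(\ell+h)\lambda/4$ of the vertices covered by $\mathcal F$.

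Each cycle of $\mathcal F'$ is of one of three kinds.
\begin{itemize}
\item It is a cycle of $\mathcal F$ that contains no hub and was not replaced. There are at most $N-\ell$ of these.
\item It uses an edge that lies on a cycle of $\mathcal F$ containing a hub, but in no hub. Such edges form at most $h$ connected subgraphs, each retained whole, so there are at most $h$ of these cycles.
\item It consists of subpaths of hubs and members of $\mathcal L$. Since hubs are disjoint paths and each $L_D$ joins two different hubs, it contains at least two members of $\mathcal L$. There are at most $\ell/2$ of these.
\end{itemize}
Thus $|\mathcal F'|\le N-\ell/2+h$, and the value of $\mathcal F'$ exceeds that of $\mathcal F$ by at least
\[
 \lambda\Bigl(\frac\ell2-h\Bigr)-\frac\lambda4(\ell+h)=\frac\lambda4(\ell-5h)>0.
\]
This contradicts optimality.
\end{proof}

\subsection{Raising the price}
\begin{proposition}\label{prop:price}
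For every integer $\lambda\ge\lambda_0$ we have $c(G)\ge(1-86\lambda^{-1/85})g(\lambda)$.
\end{proposition}

\begin{proof}
Let $\mu\ge\lambda$ be the least integer for which some $\mu$-optimal family has at most one cycle. It exists because the empty family is optimal for any price of at least $n$. Clearly $c(G)\ge g(\mu)$. For $\lambda\le j<\mu$, evaluating a $j$-optimal family at the price $j+1$ and using Lemma~\ref{lem:key} gives $g(j+1)\ge(1-j^{-1-1/85})g(j)$. Hence
\[
 g(\mu)\ge\Bigl(1-\sum_{j\ge\lambda}j^{-1-1/85}\Bigr)g(\lambda)\ge(1-86\lambda^{-1/85})g(\lambda).\qedhere
\]
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:general}]
Fix $\lambda\ge\lambda_0$ with $86\lambda^{-1/85}\le1/2$. Proposition~\ref{prop:price} and Lemma~\ref{lem:initial} give $c(G)\ge\lambda n/(2t)$ for $n\ge16t$, where $\lambda$ and $t$ depend only on $K$.

If $G$ is $d$-regular and $d$ is large in terms of $K$, take $\lambda=\lceil d^{9/10}\rceil$ instead. By Proposition~\ref{prop:price} and~\eqref{eq:regular},
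\[
 c(G)\ge\bigl(1-86d^{-9/850}-O(d^{-1/10}\log d)\bigr)n\ge(1-d^{-1/100})n.\qedhere
\]
\end{proof}

\section{Vertex-transitive graphs}\label{sec:vt}
From now on, $G$ is a connected vertex-transitive graph of order $n\ge3$.

\subsection{A walk through a random set}
\begin{lemma}\label{lem:walk}
For all integers $r\ge0$ and $\lambda\ge2$, there is a distribution on the walks of $G$ that satisfies~\ref{W1} and under which each vertex is visited at most $(8r+2)(1/\beta_r+2/\lambda)$ times in expectation.
\end{lemma}

\begin{proof}
Let $X$ be a maximal set of vertices at pairwise distance more than $2r$. Then $|X|\le n/\beta_r$, and every vertex is within distance $2r$ of $X$. Let $Y$ contain each vertex independently with probability $2/\lambda$. Joining the members of $X\cup Y$ at distance at most $4r+1$ gives a connected auxiliary graph. Traverse a spanning tree of it, using each edge twice, and replace each step by a shortest path of $G$. We obtain a walk $W_0$ through $Y$ with at most $(8r+2)(|X|+|Y|)$ terms. Put $W=\phi(W_0)$, where $\phi\in\Aut(G)$ is uniformly random and independent of $Y$.

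The set $\phi(Y)$ is distributed as $Y$, so $W$ misses a given set of at least $\lambda$ vertices with probability at most $(1-2/\lambda)^\lambda<1/4$. Given $W_0$, each term of $W$ is uniform on $V(G)$ by transitivity. So the expected number of visits to a vertex is at most $(8r+2)(|X|+\mathbb E|Y|)/n$, as required.
\end{proof}

\subsection{Slowly growing balls}\label{sec:slow}
The next theorem covers the graphs for which Lemma~\ref{lem:walk} will not be strong enough.

\begin{theorem}\label{thm:slow}
Suppose that $n$ is sufficiently large and that some integer $r\ge0$ satisfies $\beta_{3r+1}<4\beta_r$ and $\beta_{3r+1}<n^{1/8}$. Then $c(G)\ge n-8n^{15/16}$.
\end{theorem}

We begin by finding a $2$-factor. We use Birkhoff's theorem~\cite{Birkhoff} in this form: if all row and column sums of a nonnegative square matrix $M$ equal the same positive number, then there is a permutation $\sigma$ with $M(u,\sigma(u))>0$ for all $u$.

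A \emph{form} is a real function $\gamma$ on the ordered pairs of adjacent vertices with $\gamma(u,v)=-\gamma(v,u)$. We write $\gamma(Z)$ for its sum along a walk $Z$. A form is a \emph{circulation} if $\sum_v\gamma(u,v)=0$ for all $u$. Give forms the usual inner product, with one term for each edge. The net numbers of times that a closed walk $Z$ crosses the edges define a circulation, whose inner product with $\gamma$ is $\gamma(Z)$. Circulations of this kind span the space of all circulations.

\begin{lemma}\label{lem:factor}
If $\beta_{3r+1}<4\beta_r$ and $\diam(G)\ge24r+6$, then $G$ has a spanning family of disjoint cycles, each of which meets every ball of radius $4r$.
\end{lemma}

\begin{proof}
The growth assumption enters only through the following fact.
\begin{enumerate}[label=\textup{(T)},leftmargin=3.5em]
\item\label{T} Among any three vertices at distance $2r+1$ from a vertex $q$, some two are within distance $2r$.
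\end{enumerate}
Indeed, otherwise the balls of radius $r$ around $q$ and these three vertices would be disjoint subsets of $B(q,3r+1)$. Call a form \emph{flat} if its sum is zero along every closed walk of length at most $8r+2$.

\step{Step 1. There are a ball $B$ of radius $4r$ and a flat form $\alpha$ such that $\alpha$ vanishes on all edges missing $B$, and $\alpha(Z)\ne0$ for some closed walk $Z$.}

Put $\rho=12r+3$, let $P=p_{-\rho}\dots p_\rho$ be a shortest path between two vertices at distance $2\rho$, and let $B=B(p_0,4r)$ and $B^+=B(p_0,8r+1)$. Every vertex of $B^+$ is within distance $2r$ of $P$. If not, some $w\in B^+$ is at distance exactly $2r+1$ from $P$. A nearest vertex $p_i$ then has $|i|\le10r+2$, and the vertices $w$, $p_{i-2r-1}$ and $p_{i+2r+1}$ contradict~\ref{T}.

Let $A=B(p_{-\rho},\rho)$. Suppose that $u\in A\cap B^+$ has a neighbor outside $A$. Then $d_G(p_{-\rho},u)=\rho$, so any $p_i$ within distance $2r$ of $u$ has $|i|\le2r$. It follows that $u\in B$. Define $\alpha(u,v)=1=-\alpha(v,u)$ for each edge $uv$ with $u\in A\cap B$ and $v\notin A$, and let $\alpha$ vanish on all other edges. A closed walk of length at most $8r+2$ that meets $B$ stays in $B^+$. Its $\alpha$-sum is thus the number of its exits from $A$ minus the number of its entries, which is zero. So $\alpha$ is flat.

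We have $\alpha(P)=1$. By transitivity, some vertex $o$ has $d_G(o,p_0)=\diam(G)$. Shortest paths from $o$ to $p_{-\rho}$ and $p_\rho$ avoid $B$, since otherwise their length would be at least $(\diam(G)-4r)+(\rho-4r)>\diam(G)$. Together with $P$, they form a closed walk $Z$ with $\alpha(Z)=1$.

\step{Step 2. The flat circulations form a space of dimension at most one.}

Let $C$ be a shortest closed walk with $\alpha(C)\ne0$. Its length exceeds $8r+2$. No path between two terms of $C$ is shorter than both parts of $C$ between them, as it would split $C$ into two shorter closed walks whose $\alpha$-sums add up to $\alpha(C)$. Hence $C$ is a cycle, and distances along $C$ are distances in $G$. No vertex $w$ is at distance exactly $2r+1$ from $C$. Otherwise, if $q\in C$ is nearest to $w$, then $w$ and the two vertices $2r+1$ steps from $q$ along $C$ contradict~\ref{T}. So for every vertex $u$ we can fix a path $Q_u$ of length at most $2r$ from $u$ to a vertex $u^*$ of $C$.

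It suffices to show that a flat circulation $\gamma$ with $\gamma(C)=0$ is zero. For each edge $uv$ we have $d_G(u^*,v^*)\le4r+1$, so $C$ has an arc $C_{uv}$ of length at most $4r+1$ from $u^*$ to $v^*$. Flatness gives
\[
 \gamma(u,v)=\gamma(Q_u)+\gamma(C_{uv})-\gamma(Q_v).
\]
Summing along any closed walk $Z$, we find that $\gamma(Z)$ equals the sum of $\gamma$ along a closed walk in $C$. This is a multiple of $\gamma(C)=0$. Thus $\gamma$ is orthogonal to every circulation, including itself, and $\gamma=0$.

\step{Step 3. The cycles.}

Let $\omega$ be the orthogonal projection of $\alpha$ onto the space of circulations. Then $\omega(Z)=\alpha(Z)$ for every closed walk $Z$, so $\omega$ is flat and nonzero. An automorphism carries $\omega$ to a flat circulation of the same norm, which is $\pm\omega$ by Step~2. By transitivity, $\sum_v|\omega(u,v)|$ is therefore the same positive number for all $u$. As $\omega$ is a circulation, every row sum and every column sum of the matrix $\max\{\omega(u,v),0\}$ is half of this number. (The entries for nonadjacent pairs are zero.)

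Birkhoff's theorem gives a permutation $\sigma$ with $\omega(u,\sigma(u))>0$ for all $u$. Since $\omega$ is antisymmetric, the cycles of $\sigma$ have length at least three, and they form a spanning family of disjoint cycles of $G$. Each such cycle $Z$ has $\omega(Z)>0$. So for every $\phi\in\Aut(G)$,
\[
 \alpha(\phi(Z))=\omega(\phi(Z))=\pm\omega(Z)\ne0,
\]
and $\phi(Z)$ meets $B$. Every ball of radius $4r$ is of the form $\phi^{-1}(B)$, and hence meets $Z$.
\end{proof}

The cycles are now merged one at a time, as in the proof of~\cite[Lemma~3.3]{MZ}.

\begin{proof}[\normalfont\bfseries Proof of Theorem~\ref{thm:slow}]
From $\beta_{3r+1}<n^{1/8}$ we get $\beta_{4r}<n^{1/4}$, $\beta_{8r}<n^{3/8}$ and $\beta_{24r+8}<n$. The last inequality shows that Lemma~\ref{lem:factor} applies. It gives fewer than $n^{1/4}$ cycles, since they all meet one ball of radius $4r$. Each has length at least $n/\beta_{4r}>n^{3/4}$, since the balls of radius $4r$ around its vertices cover $G$. Put $t=\lceil3n^{11/16}\rceil$, so that $2t\le n^{3/4}$ for large $n$.

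Let $C$ be one of these cycles and call the others \emph{unused}. We maintain that $|C|\ge2t$ and that $C$ is disjoint from the union $U$ of the unused cycles. Suppose that $U$ is nonempty. A maximal set of vertices of $C$ at pairwise distance more than $8r$ has more than $|C|n^{-3/8}$ members. The balls of radius $4r$ around them are disjoint, and each meets $U$. So there are more than $|C|n^{-3/8}$ disjoint paths from $C$ to $U$ with no internal vertex on $C\cup U$.

Split $C$ into at most $2|C|/t$ subpaths, and $U$ into at most $2n/t$ subpaths, with at most $t$ vertices each. As $4|C|n/t^2<|C|n^{-3/8}$, two of the paths join the same pair of subpaths. By~\ref{M}, we can merge $C$ with an unused cycle $D$ into a cycle of length at least $|C|+|D|-2t\ge|C|$ that avoids all other unused cycles. Take this cycle as the new $C$, and regard $D$ as used. When no unused cycle remains, $|C|\ge n-2tn^{1/4}\ge n-8n^{15/16}$.
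\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Since $G$ has degree $2\le d<n$, it contains a cycle. By decreasing $c$ and increasing $d_0$, we may thus assume that $n$ is large. Let $r_i=(3^i-1)/2$, so that $r_{i+1}=3r_i+1$, and let $j\ge0$ be least with $\beta_{r_{j+1}}<4\beta_{r_j}$. It exists because $G$ is finite, and $\beta_{r_i}\ge4^i$ for all $i\le j$.

If $\beta_{r_{j+1}}<n^{1/8}$, then Theorem~\ref{thm:slow} gives $c(G)\ge(1-8n^{-1/16})n\ge(1-n^{-1/100})n$. Both assertions follow, as $d<n$.

Otherwise $\beta_{r_j}>n^{1/8}/4$. Given $2\le\lambda\le n$, let $i\le j$ be least with $\beta_{r_i}\ge\lambda^{1/8}/4$. Then $4^i\le\lambda^{1/8}$: this is trivial for $i=0$, and otherwise $4^{i-1}\le\beta_{r_{i-1}}<\lambda^{1/8}/4$. As $3<4^{4/5}$, we obtain $8r_i+2\le4\cdot3^i\le4\lambda^{1/10}$. The walk given by Lemma~\ref{lem:walk} for $r=r_i$ satisfies~\ref{W1}, and visits each vertex at most
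\[
 4\lambda^{1/10}\bigl(4\lambda^{-1/8}+2\lambda^{-1}\bigr)\le24\lambda^{-1/40}
\]
times in expectation. Theorem~\ref{thm:general} with $K=24$ completes the proof.\qed

\section{Concluding remarks}\label{sec:remarks}
Section~\ref{sec:general} uses \ref{W1} and \ref{W2} only through Lemma~\ref{lem:paths}. For graphs satisfying the component condition of Ma and Zhao, the conclusion of that lemma follows, for a suitable $K$, from~\cite[Lemma~2.6]{MZ}. That result gives disjoint paths between different sets with at least $b$ ends in each $T_i$. Assign $b$ of these paths to each $T_i$, and choose the sources by fair coins. On average, $bN/4$ paths are assigned to a source and end in a sink. So Lemma~\ref{lem:key} and Proposition~\ref{prop:price} also shorten the proof of their general criterion~\cite[Theorem~1.2]{MZ}.

We do not settle the question, left open in~\cite{MZ}, of whether $c(G)=(1-o(1))n$ for all connected vertex-transitive graphs. As in their proof, the only obstacle is the initial family. By Theorem~\ref{thm:slow} and Proposition~\ref{prop:price}, it would be enough to cover all but $o(n)$ vertices by disjoint cycles of length at least $\ell$, for each fixed $\ell$.

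\section*{AI Declaration}
This paper, including its proofs, was written by an AI model. It has not been refereed or formally verified.

\begingroup
\small
\setlength{\bibsep}{2pt}
\begin{thebibliography}{99}
\bibitem{Babai} L.~Babai, Long cycles in vertex-transitive graphs, \emph{J. Graph Theory} 3 (1979), 301--304.
\bibitem{BDMP} B.~Bedert, N.~Dragani\'c, A.~M\"uyesser and M.~Pavez-Sign\'e, The Lov\'asz conjecture holds for moderately dense Cayley graphs, arXiv:2603.08675, 2026.
\bibitem{BFT} I.~Benjamini, H.~Finucane and R.~Tessera, On the scaling limit of finite vertex transitive graphs with large diameter, \emph{Combinatorica} 37 (2017), 333--374; arXiv:1203.5624.
\bibitem{Birkhoff} G.~Birkhoff, Tres observaciones sobre el \'algebra lineal, \emph{Univ. Nac. Tucum\'an Rev. Ser. A} 5 (1946), 147--151.
\bibitem{BCPS} M.~Buci\'c, M.~Christoph, A.~Pokrovskiy and R.~Steiner, Towards the Lov\'asz conjecture via sublinear expanders, arXiv:2606.09742, 2026.
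\bibitem{BCPS2} M.~Buci\'c, M.~Christoph, A.~Pokrovskiy and R.~Steiner, Lov\'asz conjecture holds asymptotically, working draft, 2026.
\bibitem{CHM} D.~Christofides, J.~Hladk\'y and A.~M\'ath\'e, Hamilton cycles in dense vertex-transitive graphs, \emph{J. Combin. Theory Ser. B} 109 (2014), 34--72.
\bibitem{CDGHMM} M.~Christoph, N.~Dragani\'c, A.~Gir\~ao, E.~Hurley, L.~Michel and A.~M\"uyesser, Cycle-factors of regular graphs via entropy, in \emph{66th IEEE Symposium on Foundations of Computer Science (FOCS 2025)}, 615--619; arXiv:2507.19417.
\bibitem{CHS} M.~Christoph, Z.~Hunter and B.~Sudakov, Thinning and sprinkling: from robust sampling to almost Hamiltonicity, arXiv:2609.30165, 2026.
\bibitem{DeVos} M.~DeVos, Longer cycles in vertex transitive graphs, arXiv:2302.04255, 2023.
\bibitem{DM} M.~DeVos and B.~Mohar, Small separations in vertex transitive graphs, arXiv:1110.4885, 2011.
\bibitem{FF} L.~R.~Ford and D.~R.~Fulkerson, \emph{Flows in Networks}, Princeton University Press, 1962.
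\bibitem{GLSTY} C.~Groenland, S.~Longbrake, R.~Steiner, J.~Turcotte and L.~Yepremyan, Longest cycles in vertex-transitive and highly connected graphs, \emph{Bull. Lond. Math. Soc.} 57 (2025), 2975--2990.
\bibitem{LM} B.~Li and A.~Methuku, A nearly linear bound for the Lov\'asz conjecture, arXiv:2609.38135, 2026.
\bibitem{Lovasz} L.~Lov\'asz, Problem 11, in \emph{Combinatorial Structures and Their Applications (Calgary, 1969)}, Gordon and Breach, 1970, p.~497.
\bibitem{MZ} J.~Ma and Z.~Zhao, Linear circumference in vertex-transitive graphs, arXiv:2610.02053, 2026.
\bibitem{NSTW} S.~Norin, R.~Steiner, S.~Thomass\'e and P.~Wollan, Small hitting sets for longest paths and cycles, \emph{Proc. Amer. Math. Soc.} 154 (2026), 2319--2335.
\bibitem{SV} L.~Segal and J.~Verstra\"ete, Polynomial length cycles in tough graphs, arXiv:2609.16398, 2026.
\end{thebibliography}
\endgroup
\end{document}
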